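\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}\def\cR{{\mathcal R}}\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}\def\cV{{\mathcal V}}\def\cW{{\mathcal W}}
\def\bC{{\mathbb C}}\def\bG{{\mathbb G}}\def\bP{{\mathbb P}}
\def\bR{{\mathbb R}}\def\bZ{{\mathbb Z}}
\def\rH{{\mathrm H}}
\def\cHom{{\mathcal H}om}\def\cEnd{{\mathcal E}nd}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\dv}{div}
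\DeclareMathOperator{\cor}{cor}\DeclareMathOperator{\Spec}{Spec}

\title[Stable linearizability and pencils of quadrics]{Stable linearizability of intersections of two quadrics and of moduli of rank-two bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which actions of finite groups on a smooth intersection of two quadrics in $\bP^5$ are stably birational to actions on projective space. Those with an invariant line are projectively linear, and Hassett and Tschinkel showed that no others are. After stabilization there is exactly one further class, characterized by the splitting of a Prym variety. We prove the classification in every genus, for moduli spaces of rank-two bundles with fixed odd determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act faithfully on a smooth threefold $X\subset\bP^5$ cut out by two quadrics; the ground field $k$ is algebraically closed, of characteristic zero. By a theorem of Hassett and Tschinkel \cite[Th.~24]{HT}, $X$ is equivariantly birational to $\bP^3$ exactly when it contains a $G$-invariant line. Other proofs are in \cite{CTT,Sca}. All of them rest on torsors under the intermediate Jacobian, as in \cite{BW}, and they do not apply to $X\times\bP^m$.

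Here we solve the stable problem, for all $X$ and all $G$. Diagonalize the pencil of quadrics, and call an automorphism changing the signs of two coordinates a {\em translation}. A translation $\tau$ is a point of order two on the Jacobian of the genus two curve $C$ of the pencil. It defines an \'etale double cover $D\to C$, whose Prym variety $P\subset J(D)$ is isomorphic to the elliptic curve $X^\tau$. Our main result for threefolds (Theorem~\ref{thm:three}) is that $X\times\bP^m$ is $G$-birational to a projective space for some $m$ if and only if either
\begin{itemize}
\item $G$ contains no translation, which is equivalent to the existence of an invariant line; or
\item $G$ contains exactly one translation, and $P$ is a $G$-equivariant direct factor of $J(D)$.
\end{itemize}
The second case occurs precisely for the groups $\bZ/2$, $(\bZ/2)^2$ and $\bZ/2\times\bZ/4$. It requires $J(C)$ to be nonsimple, but over $\bC$ it occurs on a dense subset of moduli. These actions are stably linear without being projectively linear; equations are in Section~\ref{subsect:examples}.

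The threefold $X$ is the moduli space of stable rank-two bundles on $C$ with fixed odd determinant. We obtain the classification for these moduli spaces in every genus $g\ge2$ (Theorem~\ref{thm:general}). By \cite{DR}, this includes the variety of $(g-2)$-planes on any smooth intersection of two quadrics in $\bP^{2g+1}$. For $g\ge 3$ we make no claim about the intersection of quadrics itself.

The closest earlier results are as follows. Cheltsov, Tschinkel and Zhang \cite{CTZ} proved that $X$ is $G$-unirational if and only if $X^G\ne\emptyset$, and they settled stable linearizability for quadric threefolds. The stable problem for intersections of two quadrics in $\bP^4$ was completed by Tschinkel and Zhang \cite{TZ}, using the universal torsor method of \cite{BCTSS}. Our construction is modeled on that method, with a space of sections of a Pfister quadric bundle in place of the torsor. Our obstruction is a version of the invariant of zero-cycles due to Colliot-Th\'el\`ene and Skorobogatov \cite{CTS}. Colliot-Th\'el\`ene and Pirutka \cite{CTP} used extra endomorphisms of a Jacobian to show that this invariant vanishes for certain real threefolds.

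Section~\ref{sect:inv} fixes terminology. Section~\ref{sect:geom} describes the moduli spaces, their involutions, and their forms over nonclosed fields. The stable rationality construction occupies Section~\ref{sect:constr}, and the classification is proved in Section~\ref{sect:class}. In Section~\ref{sect:three} we return to threefolds and give examples.

\section{Stable linearity and invariants}
\label{sect:inv}

All fields have characteristic zero, and $k$ is algebraically closed.

\subsection{Stable linearity}
\label{subsect:stable}
Let $G$ act faithfully on a smooth projective variety $Y$ over $k$. The action is {\em stably projectively linear} if $Y\times\bP^m$, with trivial action on $\bP^m$, is $G$-birational to a projective space with a regular $G$-action, for some $m$. It is {\em stably linear} if the latter action can be chosen to come from a linear representation. We use the following standard facts.
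\begin{itemize}
\item (No-name Lemma) The projectivization of a $G$-vector bundle on $Y$ is $G$-birational to some $Y\times\bP^m$.
\item The {\em Amitsur group}, i.e., the image of $\Pic(Y)^G\to\rH^2(G,k^\times)$, is a stable birational invariant \cite[\S6]{BCDP}. A stably projectively linear action is therefore stably linear if and only if this group vanishes.
\item If the action is stably projectively linear, then any twist of $Y$ by a $G$-torsor over a field $K/k$ is stably birational to a Severi--Brauer variety. So it is stably rational once it has a $K$-point.
\item Let $W$ be a faithful representation. The twist by $k(W)/k(W)^G$ is called the {\em generic twist}. If it is stably rational, then the action is stably linear \cite{DuR}.
\end{itemize}

\subsection{Galois cohomology}
\label{subsect:galois}
Write $\rH^i(F)=\rH^i(F,\bZ/2)$. Let $A$ be a quaternion algebra over a field $F$, with class $\alpha\in\rH^2(F)$ and reduced norm $\Nrd$. For $h\in F^\times$ the following are equivalent, by results of Pfister \cite[Ch.~X]{Lam} and Merkurjev--Suslin \cite[Th.~12.2]{MS}:
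\begin{itemize}
\item $h$ is a reduced norm;
\item the form $\langle1,-h\rangle\otimes\Nrd$ is isotropic;
\item this form is hyperbolic;
\item $(h)\cup\alpha=0$ in $\rH^3(F)$.
\end{itemize}

Let $B$ be a smooth projective curve over $F$ and $\beta\in\rH^i(F(B))$. The reciprocity law says that the corestrictions of the residues of $\beta$ add up to zero \cite[Prop.~2.2]{Rost}. If $\beta$ is unramified, it can be evaluated on divisors:
$$\beta\Bigl(\sum n_y\,y\Bigr)=\sum n_y\cor_{F(y)/F}\beta(y)\in\rH^i(F).$$
Reciprocity for $(f)\cup\beta$ shows that $\beta(\dv f)=0$.

\section{Geometry of rank-two bundles}
\label{sect:geom}

\subsection{Moduli spaces and automorphisms}
Let $C$ be a smooth projective curve of genus $g\ge2$ over $k$, and $\xi$ a line bundle of odd degree. Let $N$ be the moduli space of stable rank-two bundles with determinant $\xi$. It is smooth, projective and rational, with $\Pic(N)=\bZ\,\cO_N(1)$, and there is a Poincar\'e bundle $\cE$ on $N\times C$ \cite{Ram,New75}. Write $\cP=\bP(\cE)$ for the bundle of lines in $\cE$. The triple $(C,N,\cP)$ does not depend on $\xi$.

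The automorphisms of $N$ are the maps $\cE_x\mapsto\gamma_*\cE_x\otimes\cL$, where $\gamma\in\Aut(C)$ and $\gamma_*\xi\otimes\cL^2\simeq\xi$. See \cite{KP} for $g\ge3$ and Section~\ref{subsect:dictionary} for $g=2$. Thus we have an exact sequence
$$1\to T\to\Aut(N)\to\Aut(C)\to1,\qquad T=J(C)[2].$$
Since stable bundles are simple, the action of $\Aut(N)$ on $N\times C$ lifts canonically to $\cP$.

\subsection{Fixed loci}
\label{subsect:fixed}
A nontrivial $\tau\in T$ defines a connected \'etale double cover $\nu:D\to C$, with involution $\epsilon$. Let $j:P\hookrightarrow J(D)$ be the Prym variety; it has dimension $g-1$. We identify $P$, $J(C)$ and $J(D)$ with their duals by their principal polarizations, and denote dual homomorphisms by a hat. Then \cite{Mum}
\begin{equation}\label{eq:prym}
j\hat\jmath=1-\epsilon,\qquad \nu^*\nu_*=1+\epsilon .
\end{equation}

The fixed locus $\Gamma=N^\tau$ consists of the bundles $\nu_*L$ with $\Nm(L)\simeq\xi\otimes\tau$, and $L$ is determined up to $\epsilon$ \cite{NR75}. These $L$ form two translates of $P$. They are exchanged by $\epsilon$, because $\deg L$ is odd. Choosing one of them, we write $\cE_x=\nu_*L_x$ for $x\in\Gamma$, so $\Gamma$ is a torsor under $P$.

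We have $\nu^*\cE_x=L_x\oplus\epsilon^*L_x$. The fixed locus of $\tau$ in $\cP$ is therefore $\Gamma\times D$, where $(x,d)$ corresponds to the fiber of $L_x$ at $d$.

Any group $G\subset\Aut(N)$ centralizing $\tau$ acts on $\Gamma\times D$, compatibly with its action on $\Gamma\times C$. This action is diagonal, since $\Gamma$ is connected and an automorphism of $C$ has at most two lifts to $D$. So $G$ acts on $D$, $J(D)$ and $P$, with $\tau$ acting trivially. The map
$$\Gamma\times\Gamma\to P,\qquad (x,y)\mapsto L_x\otimes L_y^{-1},$$
is equivariant.

\subsection{Splitting the Prym variety}
\label{subsect:split}
Here $\nu:D\to C$ may be defined over any field $K$, with $D$ geometrically connected. A {\em splitting} is a homomorphism $\psi:P\to J(D)$ with
$$(1-\epsilon)\psi=j,\quad\text{equivalently,}\quad \hat\jmath\,\psi=1 .$$
By duality, a splitting exists if and only if $P$ is a direct factor of $J(D)$, and likewise equivariantly. No compatibility with polarizations is required.

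By (\ref{eq:prym}), the formulas
\begin{equation}\label{eq:phi}
\phi=\nu_*\psi,\qquad 2\psi=j+\nu^*\phi
\end{equation}
identify splittings with homomorphisms $\phi:P\to J(C)$ such that $\nu^*\phi=j$ on $P[2]$.

\begin{lemm}\label{lem:odd}
Let $\psi$ be a splitting, $P'=\phi(P)$, and $C_1=\Pic^1(C)/P'$. Then $C_1$ is a curve of genus one, and the maps
$$\phi:P\to P',\qquad \pi:C\to C_1,\qquad P'\times\pi^*J(C_1)\to J(C)$$
are finite of odd degree.
\end{lemm}

\begin{proof}
By (\ref{eq:prym}),
$$\hat\phi\phi=\hat\psi(2-j\hat\jmath)\psi=2\hat\psi\psi-1.$$
This is the identity on $P[2]$, so it is an isogeny of odd degree. Hence $\ker\phi$ and $P'\cap\ker\hat\phi$ are finite of odd order, and $\dim C_1=1$.

The kernel of $\pi_*$ is $P'$, which is connected, so $\pi^*$ is injective. Its image lies in $\ker\hat\phi$. Therefore
$$P'\cap\pi^*J(C_1)\simeq J(C_1)[\deg\pi]$$
has odd order.
\end{proof}

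A line bundle $\cM$ on $P\times D$ induces a homomorphism $P\to J(D)$, $y\mapsto\cM_y\otimes\cM_0^{-1}$. If this is a splitting, we call $\cM$ a {\em splitting bundle}.

\subsection{Forms over nonclosed fields}
\label{subsect:forms}
A {\em pointed form} over $K$ is a triple $(C,N,\cP)$ over $K$, which over $\bar K$ is of the type described above, together with a point $p\in N(K)$. We also allow $g=1$. In that case $N=\Spec K$, because a stable rank-two bundle of odd degree on an elliptic curve is determined by its determinant \cite{At}.

Let $\alpha\in\Br(C)$ be the class of the conic bundle $\cP_p$. The map $\Br(K(C))\to\Br(N_{K(C)})$ is bijective, since $N$ has a point and is geometrically rational with cyclic Picard group. So the class of $\cP$ is the pullback of $\alpha$. Thus $\cP=\bP(\cE)$ for an $\alpha$-twisted bundle $\cE$ on $N\times C$; see \cite{Lie} for twisted sheaves.

Sheaves of homomorphisms between $\alpha$-twisted bundles of rank two are ordinary vector bundles, and so are those between their determinants. Stability and parity of the degree are understood over $\bar K$, where $\alpha$ vanishes. The generic fiber of $\cEnd(\cE_p)$ is a quaternion algebra $A$ with class $\alpha$, and $\det=\Nrd$.

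Let $\widehat N\to N$ be the $\bG_m$-torsor of isomorphisms $\theta:\det\cE_x\to\det\cE_p$. A point $(x,\theta)\in\widehat N(F)$, for $F/K$, gives a nondegenerate quadratic form
$$\theta\circ\det:\cHom(\cE_p,\cE_x)\to\cO_{C_F}.$$
Let $b:\cE_p\dashrightarrow\cE_x$ be an isomorphism over $F(C)$ and put $h=\theta(\det b)$. The generic fiber of our form is then $h\cdot\Nrd$. The class
$$\beta(x,\theta)=(h)\cup\alpha\in\rH^3(F(C))$$
does not depend on $b$. It is unramified, since $b$ can be chosen invertible at any given closed point. For $c\in F^\times$ we have $\beta(x,c\theta)=\beta(x,\theta)+(c)\cup\alpha$.

The next statement adapts the invariant of \cite{CTS}.

\begin{prop}\label{prop:chow}
If $x$ is rationally equivalent to $p$ on $N_F$, then $h\in F^\times\cdot\Nrd(A_{F(C)}^\times)$.
\end{prop}

\begin{proof}
Taking corestrictions, $\beta$ defines a homomorphism from zero-cycles on $N_F$ to $\rH^3(F(C))/(F^\times\cup\alpha)$, which kills $p$. By Section~\ref{subsect:galois}, it suffices to show that it respects rational equivalence.

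Let $B\to N_F$ be a morphism from a smooth projective curve, and let $f\in F(B)^\times$. Choose a rational lift $\theta:B\dashrightarrow\widehat N$ that is regular along $\dv f$. Its generic point gives a class $\beta_B$ on the curve $B_{F(C)}$. At a closed point $y$ of this curve, compute $\beta_B$ with a map $b$ that is invertible at $y$. Then the valuation of $h$ at $y$ is the order $n_y$ of $\theta$.

So $(f)\cup\beta_B$ has residue $v_y(f)\,\beta(y,\theta(y))$ at points of $\dv f$, and residue $n_y\,(f(y))\cup\alpha$ at all other points. The points with $n_y\ne0$ come from closed points of $B$, so their contributions lie in $F^\times\cup\alpha$. Reciprocity finishes the proof.
\end{proof}

\section{Constructions over nonclosed fields}
\label{sect:constr}

\subsection{Sections of quadric bundles}
Let $C$ be a smooth projective geometrically connected curve of genus $g\ge1$ over $K$. Choose a line bundle of degree $d_0>0$ on $C$ and put $\kappa=g+d_0$. By Riemann--Roch, for every $F/K$, a bundle of slope $\mu$ on $C_F$ has a line subbundle of degree at least $\mu-\kappa$.

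A {\em quadratic bundle} is a vector bundle $\cV$ with an everywhere nondegenerate quadratic form $\Phi:\cV\to\cO$. It has degree zero. We need a bound for small zeros, of the kind established in \cite{Pf}.

\begin{lemm}\label{lem:small}
A generically isotropic quadratic bundle of rank $r$ on $C_F$ has an isotropic line subbundle of degree at least $-r\kappa$.
\end{lemm}

\begin{proof}
Let $\cL$ be an isotropic line subbundle of maximal degree $-e$. There is a rank-two subbundle $\cU\supset\cL$ with
$$u:=\deg(\cU/\cL)\ge e/(r-1)-\kappa.$$
If $u\le0$ we are done, so assume $u>0$.

Suppose $\Phi|_\cU\ne0$, and let $\cL'\subset\cU$ be the second isotropic line subbundle, possibly equal to $\cL$. Then $\Phi|_\cU$ factors through a nonzero map $\cU/\cL\otimes\cU/\cL'\to\cO$. Both factors have degree at least $u$, which is impossible.

So $\cU$ is totally isotropic. Maximality gives $-e\ge(u-e)/2-\kappa$, whence $e<2\kappa$.
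\end{proof}

\begin{prop}\label{prop:sections}
There is a constant $m_0$, depending only on $g$ and $\kappa$, with the following property. Let $(\cV,\Phi)$ be a generically hyperbolic quadratic bundle of rank eight on $C_F$, with $\cV$ semistable. Let $M$ be a line bundle of degree $m\ge m_0$. Then
$$S=\{v\in\rH^0(\cV\otimes M):\Phi(v)=0\}$$
is geometrically integral, of dimension $h^0(\cV\otimes M)-h^0(M^2)>0$, and rational over $F$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:small} to $\cV$, then to $\cL^\perp/\cL$, and so on. We obtain a Lagrangian subbundle $\cW\subset\cV$ over $F$, of degree at least $-20\kappa$. Since $\cV$ is semistable, the Harder--Narasimhan slopes of $\cW$ lie in $[-20\kappa,0]$. Put
$$\kappa_1=20\kappa+2g-1,\qquad\kappa_2=20\kappa+4\kappa_1,\qquad m_0=\kappa_2+2g.$$
For line bundles $\cL$ over $\bar F$ we then have:
\begin{itemize}
\item if $\deg\cL\ge\kappa_1$, then $\rH^1(\cW\otimes\cL)=\rH^1(\cW^\vee\otimes\cL)=0$;
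\item if $\deg\cL\le\kappa_1$, then $h^0(\cW^\vee\otimes\cL)\le\kappa_2$.
\end{itemize}

Identify $\cV/\cW$ with $\cW^\vee$, and choose an $F$-linear section $\sigma$ of the surjection
$$\rH^0(\cV\otimes M)\to U:=\rH^0(\cW^\vee\otimes M).$$
For $w\in U$, let $\mu_w:\rH^0(\cW\otimes M)\to\rH^0(M^2)$ be the pairing with $w$. Writing $v=\sigma(w)+u$, the equation of $S$ becomes
\begin{equation}\label{eq:linear}
\mu_w(u)=-\Phi(\sigma(w)).
\end{equation}

We claim that
$$I=\{(w,\zeta)\in U\times\rH^0(M^2)^\vee:\ \zeta\ne0,\ \zeta\circ\mu_w=0\}$$
has dimension less than $\dim U$. To see this, work over $\bar F$. By Serre duality, $\zeta$ is the class of a nonsplit extension
$$0\to\omega_C\otimes M^{-1}\to\cG\to M\to0,$$
and $\zeta\circ\mu_w=0$ if and only if $w$ lifts to $\rH^0(\cW^\vee\otimes\cG)$. Let $\cL\subset\cG$ be a line subbundle of maximal degree. Since $\chi(\cG)=0$, we have $\deg\cL\ge-1$. The fiber of $I$ over $\zeta$ has dimension at most
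$$h^0(\cW^\vee\otimes\cL)+h^0(\cW^\vee\otimes\omega_C\otimes\cL^{-1}).$$

If $\deg\cL<\kappa_1$, this is at most $2\kappa_2$. The corresponding part of $I$ has dimension at most
$$2m+2\kappa_2<4(m+1-g)\le\dim U.$$

If $\deg\cL\ge\kappa_1$, then $\cL$ maps isomorphically to $M(-Z)$, for an effective divisor $Z$ of degree $e\ge1$. Then $\zeta$ vanishes on $\rH^0(M^2(-Z))$, so for given $e$ these $\zeta$ depend on at most $2e$ parameters. The fibers have dimension at most $\dim U-4e$. This proves the claim.

It follows that the locus in $U$ where $\mu_w$ has corank $i\ge1$ has codimension greater than $i$. By (\ref{eq:linear}), its preimage in $S$ has dimension less than $\delta=h^0(\cV\otimes M)-h^0(M^2)$. Every component of $S$ has dimension at least $\delta$. Over the dense open set where $\mu_w$ is surjective, $S$ is an affine bundle, with total space of dimension $\delta$. So $S$ is a geometrically irreducible and generically reduced complete intersection, and it is rational over $F$.
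\end{proof}

\subsection{A rational variety over the moduli space}
Consider a pointed form over $K$, with $g\ge1$. Fix a line bundle $M$ on $C$ of degree at least $m_0$. Let $\cS\to\widehat N$ parametrize the quadruples $(x,\theta,a,b)$ with
$$a\in\rH^0(\cEnd(\cE_p)\otimes M),\quad b\in\rH^0(\cHom(\cE_p,\cE_x)\otimes M),\quad \det a=\theta(\det b).$$
Its fiber over $(x,\theta)$ is the scheme $S$ attached to the quadratic bundle
$$\cEnd(\cE_p)\oplus\cHom(\cE_p,\cE_x).$$
This bundle is semistable, and its generic fiber is $\langle1,-h\rangle\otimes\Nrd$.

By Tsen's theorem and Proposition~\ref{prop:sections}, all geometric fibers of $\cS\to\widehat N$ are integral of the expected dimension. Since $\cS$ is cut out by $h^0(M^2)$ equations in a vector bundle over $\widehat N$, each of its components dominates $\widehat N$. Hence $\cS$ is geometrically integral.

\begin{prop}\label{prop:rational}
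The variety $\cS$ is rational over $K$.
\end{prop}

\begin{proof}
Let $V\subset\rH^0(\cEnd(\cE_p)\otimes M)$ be the open set where the zero scheme $Z_a$ of $\det a$ is a reduced divisor. It is nonempty, because global sections generate first-order jets. Its preimage $\cS^\circ\subset\cS$ contains the points $(p,1,a,a)$, so it is dense.

Let $\cR\to V$ parametrize sections of $\bP(\cE_p)|_{Z_a}\to Z_a$. Its generic fiber is the Weil restriction of a conic, and this conic has the point $\ker(a|_{Z_a})$. Thus $\cR$ is rational over $K$. Consider
$$\cS^\circ\to\cR,\qquad(x,\theta,a,b)\mapsto(a,\ker(b|_{Z_a})).$$

A geometric point of $\cR$ defines an elementary modification $\cE_p\otimes M^{-1}\subset\cE'$ along $Z_a$, and
$$\det\cE'=\det\cE_p\otimes M^{-2}(Z_a)\simeq\det\cE_p.$$
The point lies in the image of $\cS^\circ$ if and only if $\cE'$ is stable, which is an open condition. In that case $\cE'\simeq\cE_x$ for a unique $x$. The map $b$ is then unique up to a scalar, and it determines $\theta$.

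So $\cS^\circ$ is a $\bG_m$-torsor over the variety of triples $(x,a,[b])$, and the latter maps bijectively onto a dense open subset of $\cR$. Hence $\cS$ is birational to $\cR\times\bG_m$.
\end{proof}

\subsection{Comparison with genus one}

\begin{lemm}\label{lem:genusone}
Consider a pointed form of genus one over $F$, with curve $C_1$, twisted bundle $\cF$ and Brauer class $\alpha_1$. Let $h\in F(C_1)^\times$. If $(h)\cup\alpha_1$ is unramified, then it lies in $F^\times\cup\alpha_1$.
\end{lemm}

\begin{proof}
We may assume $\alpha_1\ne0$. At each closed point $y$ where $h$ has odd valuation, we have $\alpha_1(y)=0$. So $\cF$ admits an elementary modification at $y$. Combining these modifications with a twist by a line bundle, we get a twisted bundle $\cF'$ and a generic isomorphism $b:\cF\dashrightarrow\cF'$ with $\dv(\det b)=\dv h$. In particular $\det\cF'\simeq\det\cF$.

The bundle $\cF'$ is stable. Otherwise, its degree being odd, it would have a unique destabilizing line subbundle over $\bar F$. This would give a section of $\bP(\cF')$ over $F$, contrary to $\alpha_1\neq 0$.

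By \cite{At}, $\cF'$ and $\cF$ are isomorphic over $\bar F$. They are then isomorphic over $F$, as $\Hom(\cF',\cF)$ is one-dimensional. So $\dv h$ is the divisor of a reduced norm.
\end{proof}

\begin{theo}\label{thm:field}
Let $(C,N,\cP,p)$ be a pointed form over $K$ with $g\ge2$. Let $\nu:D\to C$ be a geometrically connected \'etale double cover with $\nu^*\alpha=0$. If $P\times D$ carries a splitting bundle, then $N$ is stably rational over $K$.
\end{theo}

\begin{proof}
Let $\psi$ be the splitting and $\pi:C\to C_1$ the map of Lemma~\ref{lem:odd}, of odd degree $n$.

\smallskip
{\em Step 1: Let $F/K$, and let $\beta\in\rH^i(F(C))$ be unramified with $\nu^*\beta=0$. Then $\beta=\pi^*\pi_*\beta$.}

Let $F'=F(C)$ and let $\eta\in C(F')$ be the generic point. The divisor $z=n\eta-\pi^*(\pi(\eta))$ has class in $\ker\pi_*=P'$. Let $r$ be the odd degree of $P\to P'$. Then $r[z]=\nu_*\psi(y)$ for some $y\in P(F')$.

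The splitting bundle provides a divisor $z'$ on $D_{F'}$ with class $\psi(y)$. Evaluating $\beta$, pulled back to $C_{F'}$, we find
$$\beta-\pi^*\pi_*\beta=\beta(z)=\beta(rz)=\beta(\nu_*z')=(\nu^*\beta)(z')=0.$$
In particular, $\alpha=\pi^*\alpha_1$ with $\alpha_1=\pi_*\alpha\in\Br(C_1)[2]$.

\smallskip
{\em Step 2: The class $\alpha_1$ comes from a pointed form of genus one.}

The index of $\alpha_1$ over $K(C_1)$ is a power of two dividing $2n$. So there is an $\alpha_1$-twisted bundle $\cF$ of rank two.

Suppose its degree is even. Then the determinant of a generic isomorphism $\cE_p\dashrightarrow\pi^*\cF$ has a divisor of odd degree. It therefore has odd valuation at some closed point $y$ of odd degree. The two bundles are isomorphic near $y$, so some reduced norm $h$ has odd valuation at $y$. The residue of $(h)\cup\alpha=0$ shows that $\alpha(y)=0$. As $y$ has odd degree, $\alpha_1(\pi(y))=0$ as well. An elementary modification at $\pi(y)$ now makes $\deg\cF$ odd.

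If $\alpha_1\ne0$, then $\cF$ is stable, as in Lemma~\ref{lem:genusone}. If $\alpha_1=0$, regard $\cF$ as an ordinary bundle and replace it by a general extension of an odd power of $\det\cF$, of large degree, by $\cO$. Such an extension is stable.

Let $A_1$ be the quaternion algebra of this form, and let $\cS_1\to\bG_m$ be the associated variety of Proposition~\ref{prop:rational}.

\smallskip
{\em Step 3: Let $F=K(N)$ and let $x\in N(F)$ be the generic point. Then $\beta(x,\theta_0)=0$ for some $\theta_0$.}

Choose any $\theta$ and write $\beta=\beta(x,\theta)=(h)\cup\alpha$. The class $\pi_*\beta=(\Nm_\pi h)\cup\alpha_1$ is unramified. By Lemma~\ref{lem:genusone}, it equals $(c_0)\cup\alpha_1$ for some $c_0\in F^\times$. Step~1 gives $\beta=(c_0)\cup\alpha$, and we take $\theta_0=c_0\theta$.

\smallskip
{\em Step 4: Conclusion.}

Writing $\theta=c\,\theta_0$ identifies $K(\widehat N)$ with $F(c)$. Let $S$ and $S_1$ be the generic fibers of
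$$\cS\to\widehat N\qquad\text{and}\qquad N\times\cS_1\to N\times\bG_m.$$
Both are geometrically integral over $F(c)$. By Step~3, the generic fibers of their quadratic bundles are
$$\Phi=\langle1,-c\rangle\otimes\Nrd_A\qquad\text{and}\qquad\Phi_1=\langle1,-c\rangle\otimes\Nrd_{A_1},$$
and $\Phi\simeq\pi^*\Phi_1$.

Let $F'/F(c)$ be any extension. Since $n$ is odd, Springer's theorem \cite[Ch.~VII]{Lam} shows that $\Phi$ is isotropic over $F'(C)$ if and only if $\Phi_1$ is isotropic over $F'(C_1)$. Both forms are then hyperbolic. This happens when $F'$ is the function field of $S$ or of $S_1$.

By Proposition~\ref{prop:sections}, each of $S$ and $S_1$ is thus rational over the function field of the other. So $\cS$ is stably birational to $N\times\cS_1$ over $K$. Both $\cS$ and $\cS_1$ are rational, by Proposition~\ref{prop:rational}.
\end{proof}

\section{Classification of actions}
\label{sect:class}

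We return to a curve $C$ of genus $g\ge2$ over $k$ and a subgroup $G\subset\Aut(N)$.

\subsection{Groups acting faithfully on the curve}

\begin{prop}\label{prop:faithful}
Suppose $G\cap T=1$. Then, for a suitable choice of $\xi$, there is a $G$-linearized Poincar\'e bundle on $N\times C$. The action on $N$ is stably projectively linear.
\end{prop}

\begin{proof}
The group $G$ acts faithfully on $C$. The Brauer group of the twist of $N$ by $k(C)/k(C)^G$ is a quotient of $\Br(k(C)^G)=0$. So the smooth conic bundle induced by $\cP$ on this twist has a rational section. Its closure is a $G$-invariant divisor on $\cP$ of relative degree one. Pushing forward the associated line bundle and dualizing, we get a linearized bundle $\cE$ with $\bP(\cE)=\cP$. It is a Poincar\'e bundle for a determinant $\xi$ whose class is $G$-invariant.

The rest is the classical parametrization by extensions, cf.~\cite{New75}. Twist $\cE$ by a high power of $\omega_C$, so that the spaces $\rH^0(\cE_x)$ form a $G$-vector bundle $\mathcal H$ on $N$. A general section of $\cE_x$ vanishes nowhere, and so gives an extension of $\xi$ by $\cO_C$. The resulting equivariant map
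$$\bP(\mathcal H)\dashrightarrow\bP(\Ext^1(\xi,\cO_C))$$
is generically injective, as stable bundles are simple. Both sides have dimension $\deg\xi+g-2$, so the map is birational. Now apply the No-name Lemma.
\end{proof}

\subsection{Necessary conditions}

\begin{prop}\label{prop:necessary}
Let $\tau\in G\cap T$ be nontrivial and central in $G$. If the action is stably projectively linear, then $G$ has a fixed point on $N$, and $P\times D$ carries a $G$-linearized splitting bundle.
\end{prop}

\begin{proof}
Suppose that $N\times\bP^m$ is $G$-birational to $\bP^n$.

\smallskip
{\em The fixed point.} A lift of $\tau$ to $\cO_N(1)$ acts on $\cO_N(1)|_\Gamma$ by a scalar. So it commutes with the lifts of all elements of $G$. The class of the projective action on $\bP^n$ lies in the Amitsur group of $N$, so the same holds for lifts to $\cO_{\bP^n}(1)$. Hence both components of $(\bP^n)^\tau$ are $G$-stable.

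Following Koll\'ar--Szab\'o \cite[Appendix]{RY}, blow up one of these components. The divisor over it is rational, $G$-stable, and fixed pointwise by $\tau$. The rational map to $N$ is defined at its generic point and sends it into $\Gamma$. Since $\Gamma$ contains no rational curves, the image is a point $p$, fixed by $G$. We identify $\Gamma$ equivariantly with $P$ by $x\mapsto L_x\otimes L_p^{-1}$.

\smallskip
{\em A twist.} Let $K_0=k(W)^G$, and mark generic twists by the subscript $0$. As $\tau$ is central, it acts on $N_0$ and $\cP_0$ over $K_0$. Put $K=K_0(t)$, and twist once more by $\tau$ and $K(\sqrt t)/K$. The result $(C_{0,K},N',\cP',p)$ is a pointed form. It is a twist by a $G$-torsor, so $N'$ is stably rational over $K$. The fixed locus of $\tau$ is unaffected by the second twist, so $(\Gamma_0\times D_0)_K\subset\cP'$.

The generic fiber of $\cP_{0,p}\to C_0$ is a conic with an involution, whose fixed scheme is $\Spec K_0(D_0)$. So it has an equation
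$$\Nm_\nu(u)=a\,w^2,\qquad a\in K_0(C_0)^\times,$$
in which $\tau$ changes the sign of $w$. Its Brauer class is unramified, so $a$ has even valuation at the points that are inert in $D_0$. Thus $\dv a=\nu_*z_a$ for a divisor $z_a$ on $D_0$. The second twist replaces $a$ by $ta$. The reduced norm for our pointed form is therefore
$$\Nrd(u,u')=\Nm_\nu(u)-ta\Nm_\nu(u').$$

\smallskip
{\em The invariant.} Let $F_0=K_0(\Gamma_0)$ and $F=F_0(t)$. Regard the generic point $x$ of $\Gamma_0$ as a point of $N'(F)$. The curves $x\times D_0$ and $p\times D_0$ in $\cP'$ define twisted line bundles $L_x$ and $L_p$ on $D_{0,F}$, with $\cE_x=\nu_*L_x$ and $\cE_p=\nu_*L_p$.

The line bundle $L_x\otimes L_p^{-1}$ is untwisted. Since $\Pic(D_{0,F})=\Pic(D_{0,F_0})$, it has a rational section whose divisor $z$ is defined over $F_0$. This section gives a generic isomorphism $b:\cE_p\dashrightarrow\cE_x$ with $\dv(\det b)=\nu_*z$. For a suitable $\theta$, the function $h=\theta(\det b)$ therefore lies in $F_0(C_0)$, and $\dv h=\nu_*z$.

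As $N'$ is stably rational, $x$ is rationally equivalent to $p$. By Proposition~\ref{prop:chow},
$$h=c\,\bigl(\Nm_\nu(u)-ta\Nm_\nu(u')\bigr),\qquad c\in F_0(t)^\times,\quad u,u'\in F_0(D_0)(t).$$
The two terms in parentheses, when nonzero, have $t$-adic valuations of different parity. Taking leading coefficients, we obtain
$$h=c_0\,a^e\Nm_\nu(u_0),\qquad c_0\in F_0^\times,\quad e\in\{0,1\},\quad u_0\in F_0(D_0)^\times.$$
So $\nu_*$ kills the divisor $z-ez_a-\dv u_0$. This divisor is then of the form $(1-\epsilon)\tilde z$, for a divisor $\tilde z$ on $D_{0,F_0}$.

The closure of $\tilde z$ defines a line bundle on $P_0\times D_0$. It is a splitting bundle, because $[z]$ is the generic point of $P_0$ and $z_a$ is constant. Undoing the twist and taking closures, we get a $G$-invariant divisor on $P\times D\times W$. Its line bundle is linearized and, ignoring the action, is pulled back from $P\times D$. The restriction to $P\times D\times\{0\}$ is a linearized splitting bundle.
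\end{proof}

\subsection{The criterion}

\begin{theo}\label{thm:general}
Let $N$ be the moduli space of stable rank-two bundles with fixed odd determinant on a curve of genus $g\ge2$. The action of $G\subset\Aut(N)$ is stably projectively linear if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $G\cap T=1$;
\item[(b)] $G\cap T=\langle\tau\rangle$ has order two, $N^G\ne\emptyset$, and $P\times D$ carries a $G$-linearized splitting bundle.
\end{enumerate}
In case {\rm(b)} the action is stably linear. In case {\rm(a)} it is stably linear if and only if $\cO_N(1)$ admits a $G$-linearization.
\end{theo}

\begin{proof}
The assertions in case (a) follow from Proposition~\ref{prop:faithful} and Section~\ref{subsect:stable}.

In case (b), a fixed point $p$ lies in $\Gamma$ and makes the generic twist a pointed form. The inclusion $p\times D\subset\cP_p$ shows that $\nu^*\alpha=0$. The linearized splitting bundle descends to the twist. By Theorem~\ref{thm:field}, the generic twist is stably rational, so the action is stably linear.

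Conversely, suppose the action is stably projectively linear. If $G\cap T$ has order two, it is central, and Proposition~\ref{prop:necessary} gives (b). It remains to exclude a subgroup $\langle\tau,\tau'\rangle\subset G\cap T$ of order four. Proposition~\ref{prop:necessary} applies to this subgroup, and $\tau'$ acts on $D$ either trivially or by $\epsilon$.

In the first case $L_{\tau'x}=L_x\otimes\nu^*\tau'$ for $x\in\Gamma$. Since $\nu^*\tau'$ is nontrivial, there is no fixed point. In the second case $\tau'$ acts on $P$ by $-1$, so an equivariant splitting satisfies $\epsilon\psi=-\psi$. Then $j=2\psi$, which is impossible since $j$ is injective and $P[2]\ne0$.
\end{proof}

\begin{rema}\label{rem:point}
Suppose $G$ fixes a point $d\in D$. The Poincar\'e line bundle on $J(D)\times D$, rigidified along $J(D)\times\{d\}$, is then linearized. In this situation, the last condition in (b) says simply that $P$ is an equivariant direct factor of $J(D)$. For instance, the involution $\tau$ is stably linear if and only if $P$ is a direct factor of $J(D)$.
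\end{rema}

\section{Applications to threefolds}
\label{sect:three}

\subsection{The pencil of quadrics}
\label{subsect:dictionary}
Let $X\subset\bP^5$ be a smooth intersection of two quadrics. Write the pencil $\{Q_s\}$ in diagonal form, and let $\sigma_i$ change the sign of $x_i$. Let $C\to\bP^1$ be the genus two curve of rulings of the quadrics $Q_s$.

By \cite{New68,NR69}, $X$ is the moduli space $N$ for $C$. The fiber of $\cP$ over $(x,c)$ is the conic of planes through $x$ in the ruling $c$; see \cite{GGL} for a treatment over nonclosed fields. Thus every automorphism of $X$ acts on $C$ and $\cP$, and so has the form given in Section~\ref{sect:geom}. We recall from \cite[\S3]{HT} that
\begin{itemize}
\item the nontrivial elements of $T$ are the translations $\sigma_i\sigma_j$, $i\neq j$;
\item $T$ acts freely on the variety of lines;
\item the automorphisms inducing the hyperelliptic involution of $C$ are the products of an odd number of the $\sigma_i$.
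\end{itemize}

Take $\tau=\sigma_5\sigma_6$, so that $\Gamma=X\cap\{x_5=x_6=0\}$. Write
$$Q_s=Q_s^+(x_1,\dots,x_4)+Q_s^-(x_5,x_6),\qquad f(s)=\det Q_s^+,\quad q(s)=\det Q_s^-.$$
A $\tau$-invariant plane in a smooth $Q_s$ is spanned by a line on $\{Q_s^+=0\}\subset\bP^3$ and a point of $\{Q_s^-=0\}\subset\bP^1$. The rulings of the former are parametrized by $E=\{y^2=f(s)\}$, and the points of the latter by $R=\{z^2=q(s)\}\simeq\bP^1$. So we have, equivariantly,
$$D=E\times_{\bP^1}R,\qquad C=\{w^2=f(s)q(s)\}.$$
The ramified double cover $\lambda:D\to E$ identifies $J(E)$ with $P$. Under this identification $j=\lambda^*$ and $\hat\jmath=\lambda_*$.

\subsection{The classification in dimension three}

\begin{theo}\label{thm:three}
Let a finite group $G$ act faithfully on a smooth intersection of two quadrics $X\subset\bP^5$. The action is stably projectively linear if and only if one of the following holds:
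\begin{enumerate}
\item[(a)] $G$ contains no translation; equivalently, $X$ contains a $G$-invariant line;
\item[(b)] $G$ contains exactly one translation $\tau$, and $P$ is a $G$-equivariant direct factor of $J(D)$.
\end{enumerate}
In case {\rm(b)} the action is stably linear, but $X$ is not $G$-birational to $\bP^3$. Moreover, the curve $X^\tau$ is then an isogeny factor of $J(C)$, and $G$ is isomorphic to $\bZ/2$, $(\bZ/2)^2$ or $\bZ/2\times\bZ/4$.
\end{theo}

\begin{proof}
We first prove the equivalence in (a). A translation preserves no line. If $G\cap T=1$, Proposition~\ref{prop:faithful} gives a linearized Poincar\'e bundle. Twisting it by $\omega_C$ changes $\deg\xi$ by four, and dualizing changes the sign. So we may assume $\deg\xi=1$. The locus $\{x:\rH^0(\cE_x)\ne0\}$ is $G$-invariant. It consists of the nonsplit extensions of $\xi$ by $\cO_C$, and these form a line on $X$ \cite{New68,NR69}.

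Necessity of (a) or (b) follows from Theorem~\ref{thm:general}. For sufficiency, by that theorem and Remark~\ref{rem:point}, we need only show that under (b) the group $G$ has fixed points on $X$ and on $D$.

So assume (b), and put $\bar G=G/\langle\tau\rangle\subset\Aut(C)$. By Lemma~\ref{lem:odd}, $J(C)$ contains $\bar G$-stable elliptic curves $P'$ and $P''$ such that $P'\times P''\to J(C)$ has odd degree. The curve $P'$ is equivariantly isogenous to $P\simeq X^\tau$.

It follows that $\bar G$ embeds in $\Aut(P',0)\times\Aut(P'',0)$, so it is abelian of exponent dividing $12$. An element of order three would fix the two roots of $q$ and permute the other four branch points freely, which is impossible. An involution acts by $\pm1$ on $P'$ and on $P''$, hence trivially on $J(C)[2]$. It therefore fixes the Weierstrass points and is the hyperelliptic involution. So $\bar G$ is cyclic of order $1$, $2$ or $4$.

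If $\bar G=1$, the fixed points clearly exist. Otherwise let $\gamma\in G$ lift a generator. Either $\gamma$ or $\gamma^2$ acts by $-1$ on $J(C)$, hence on $P$, hence on $J(D)$. So $\gamma-1$ is an isogeny of $P$, and $\gamma$ has a fixed point on $\Gamma$. The trace of $\gamma$ on $\rH^1(D)$ is $-6$ or $0$, so it has a fixed point on $D$ by the Lefschetz formula. These points are fixed by $G$.

Finally, $G$ is a central extension of a cyclic group, so it is abelian. If $\bar G\ne1$, it contains a group of four sign changes, so it is not cyclic. This gives the list of groups. Since there is no invariant line, $X$ is not $G$-birational to $\bP^3$ by \cite[Th.~24]{HT}.
\end{proof}

\subsection{Stably linear actions without invariant lines}
\label{subsect:examples}
Let $c\ne\pm2$, and let $b_1,b_2,b_3$ be the roots of $s^3-3s-c$. Define $X_c\subset\bP^5$ by
\begin{align*}
x_1^2+x_2^2+x_3^2+x_5^2+x_6^2&=0,\\
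b_1x_1^2+b_2x_2^2+b_3x_3^2-x_4^2+2x_5^2-2x_6^2&=0.
\end{align*}
This threefold is smooth. For $\tau=\sigma_5\sigma_6$ we have $f=s^3-3s-c$ and $q=s^2-4$. The curves $w^2=f(s)q(s)$ are those in Hermite's classical reduction of a hyperelliptic integral to an elliptic one.

For $c=0$, take $b_3=0$ and consider also the automorphisms
$$\gamma_\pm:(x_1,\dots,x_6)\mapsto(x_2,x_1,x_3,\sqrt{-1}\,x_4,x_6,\pm x_5).$$

\begin{prop}
Condition {\rm(b)} of Theorem~\ref{thm:three} holds for $\langle\tau\rangle$ and for $\langle\tau,\sigma_4\rangle$ acting on any $X_c$. It holds for one of the groups $\langle\tau,\gamma_\pm\rangle\simeq\bZ/2\times\bZ/4$ acting on $X_0$.
\end{prop}

\begin{proof}
Put
$$\rho(s)=-\frac{s^3-4c}{3(s^2-4)}.$$
Using $c=b_i^3-3b_i$, we find
\begin{equation}\label{eq:hermite}
\rho(s)-b_i=-\frac{(s-b_i)(s+2b_i)^2}{3\,q(s)},\qquad i=1,2,3.
\end{equation}
So $f(\rho)$ is $fq$ times a square, and $\rho$ lifts to a map $\mu:C\to E$.

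The connected \'etale double covers of $E$ are obtained by adjoining $\sqrt{s-b_i}$. Since $q$ is a square on $D$, (\ref{eq:hermite}) shows that $\nu^*\mu^*=\lambda^*$ on $J(E)[2]$. By (\ref{eq:phi}), $\phi=\mu^*$ defines a splitting. The involution $\sigma_4$ acts on $D$ as the covering involution of $D\to R$. So it acts by $-1$ on $J(D)$ and commutes with the splitting.

Now let $c=0$. Both $\gamma_\pm$ act on the pencil by $s\mapsto-s$, and $\rho$ is an odd function. Hence $\mu\gamma_+$ and $\gamma_+\mu$ agree up to the involution of $E\to\bP^1$. We have $\gamma_-=\sigma_6\gamma_+$, where $\sigma_6$ acts trivially on $E$ and as the hyperelliptic involution on $C$. So $\mu$ is equivariant for one of $\gamma_\pm$. As $\gamma_+^2=\sigma_4$ and $\gamma_-^2=\sigma_4\tau$, the only translation in $\langle\tau,\gamma_\pm\rangle$ is $\tau$.
\end{proof}

\subsection{Density in moduli}
By Theorem~\ref{thm:three}, a translation on a very general $X$ is not stably linear. Nevertheless, we have:

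\begin{prop}
Over $\bC$, the pairs $(X,\tau)$ with $\tau$ a stably linear translation are dense, in the Euclidean topology, in the moduli space of all pairs consisting of $X$ and a translation.
\end{prop}

\begin{proof}
We follow Green's argument for Noether--Lefschetz loci \cite[\S5.3.4]{Vo}. Let $U$ be a small ball in the deformation space of $C$. Over $U$, trivialize
$$\Lambda=\Hom(\rH_1(P,\bZ),\rH_1(C,\bZ)).$$
The condition that $\nu^*\phi=j$ on $P[2]$ depends only on the class of $\phi$ in $\Lambda/2\Lambda$. It has solutions in $\Lambda$, because $\lambda_*$ is surjective on homology. So its solutions in $\Lambda\otimes\bZ_{(2)}$ are dense in $\Lambda\otimes\bR$. If such a solution is complex linear at some point of $U$, an odd multiple of it gives a splitting there. It thus suffices to show that the elements of $\Lambda\otimes\bR$ which are complex linear somewhere on $U$ contain a nonempty open set.

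Let $I_C$ and $I_P$ be the complex structures on real homology, and let $\phi_0\ne0$ be complex linear at the center of $U$. For $\phi=z\phi_0$ with $z\in\bC^\times$, the derivative of $I_C\phi-\phi I_P$ in a direction $v$ is
$$\bar z\,\dot I_C(v)\phi_0-z\,\phi_0\dot I_P(v).$$
It takes values in the space of antilinear maps. Both terms are complex linear in $v$, since period maps are holomorphic. The first is surjective, since the period map in genus two is a local isomorphism. So the derivative is surjective for all but finitely many values of $z/\bar z$, and the implicit function theorem applies.
\end{proof}

\begin{thebibliography}{BCTSS85}

\bibitem[Ati57]{At}
M.~F. Atiyah. Vector bundles over an elliptic curve. {\em Proc. London Math. Soc.} (3) 7 (1957).

\bibitem[BCDP18]{BCDP}
J.~Blanc, I.~Cheltsov, A.~Duncan, and Yu.~Prokhorov. Finite quasisimple groups acting on rationally connected threefolds. \texttt{arXiv:1809.09226}.

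\bibitem[BCTSS85]{BCTSS}
A.~Beauville, J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, and P.~Swinnerton-Dyer. Vari\'et\'es stablement rationnelles non rationnelles. {\em Ann. of Math.} 121 (1985).

\bibitem[BW23]{BW}
O.~Benoist and O.~Wittenberg. Intermediate Jacobians and rationality over arbitrary fields. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023).

\bibitem[CTP24]{CTP}
J.-L. Colliot-Th\'el\`ene and A.~Pirutka. Certaines fibrations en surfaces quadriques r\'eelles. \texttt{arXiv:2406.00463}.

\bibitem[CTS93]{CTS}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov. Groupe de Chow des z\'ero-cycles sur les fibr\'es en quadriques. {\em $K$-Theory} 7 (1993).

\bibitem[CTT24]{CTT}
T.~Ciurca, S.~Tanimoto, and Yu.~Tschinkel. Intermediate Jacobians and linearizability. Preprint, 2024.

\bibitem[CTZ25]{CTZ}
I.~Cheltsov, Yu.~Tschinkel, and Zh.~Zhang. Equivariant unirationality of Fano threefolds. \texttt{arXiv:2502.19598}.

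\bibitem[DR76]{DR}
U.~V. Desale and S.~Ramanan. Classification of vector bundles of rank $2$ on hyperelliptic curves. {\em Invent. Math.} 38 (1976).

\bibitem[DuR15]{DuR}
A.~Duncan and Z.~Reichstein. Versality of algebraic group actions and rational points on twisted varieties. {\em J. Algebraic Geom.} 24 (2015).

\bibitem[GGL26]{GGL}
S.~Ghosh, T.~Gong, and M.~Lieblich. Torelli theorem for the moduli spaces of twisted vector bundles on smooth projective curves. \texttt{arXiv:2610.25500}.

\bibitem[HT22]{HT}
B.~Hassett and Yu.~Tschinkel. Equivariant geometry of odd-dimensional complete intersections of two quadrics. {\em Pure Appl. Math. Q.} 18 (2022). \texttt{arXiv:2107.14319}.

\bibitem[KP95]{KP}
A.~Kouvidakis and T.~Pantev. The automorphism group of the moduli space of semistable vector bundles. {\em Math. Ann.} 302 (1995).

\bibitem[Lam05]{Lam}
T.~Y. Lam. {\em Introduction to quadratic forms over fields}. Amer. Math. Soc., 2005.

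\bibitem[Lie07]{Lie}
M.~Lieblich. Moduli of twisted sheaves. {\em Duke Math. J.} 138 (2007).

\bibitem[MS82]{MS}
A.~S. Merkurjev and A.~A. Suslin. $K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism. {\em Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982).

\bibitem[Mum74]{Mum}
D.~Mumford. Prym varieties I. In {\em Contributions to analysis}. Academic Press, 1974.

\bibitem[New68]{New68}
P.~E. Newstead. Stable bundles of rank $2$ and odd degree over a curve of genus $2$. {\em Topology} 7 (1968).

\bibitem[New75]{New75}
P.~E. Newstead. Rationality of moduli spaces of stable bundles. {\em Math. Ann.} 215 (1975); correction, 249 (1980).

\bibitem[NR69]{NR69}
M.~S. Narasimhan and S.~Ramanan. Moduli of vector bundles on a compact Riemann surface. {\em Ann. of Math.} 89 (1969).

\bibitem[NR75]{NR75}
M.~S. Narasimhan and S.~Ramanan. Generalised Prym varieties as fixed points. {\em J. Indian Math. Soc.} 39 (1975).

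\bibitem[Pfi97]{Pf}
A.~Pfister. Small zeros of quadratic forms over algebraic function fields. {\em Acta Arith.} 79 (1997).

\bibitem[Ram73]{Ram}
S.~Ramanan. The moduli spaces of vector bundles over an algebraic curve. {\em Math. Ann.} 200 (1973).

\bibitem[Ros96]{Rost}
M.~Rost. Chow groups with coefficients. {\em Doc. Math.} 1 (1996).

\bibitem[RY00]{RY}
Z.~Reichstein and B.~Youssin. Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties. {\em Canad. J. Math.} 52 (2000). With an appendix by J.~Koll\'ar and E.~Szab\'o.

\bibitem[Sca26]{Sca}
F.~Scavia. Equivariant intermediate Jacobians and intersections of two quadrics. \texttt{arXiv:2605.03890}.

\bibitem[TZ26]{TZ}
Yu.~Tschinkel and Zh.~Zhang. Universal torsors over quartic del Pezzo surfaces and stable rationality. \texttt{arXiv:2608.20029}.

\bibitem[Voi03]{Vo}
C.~Voisin. {\em Hodge theory and complex algebraic geometry II}. Cambridge Univ. Press, 2003.

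\end{thebibliography}

\end{document}
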